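# Outcome-Blind Selection of a Generalizable Subpopulation Is Minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** When source and target populations overlap poorly, a causal effect is often generalized only to a subpopulation of the target. Investigators are advised to choose this subpopulation without looking at outcomes. We determine how much precision the advice can cost, in finite samples and without any overlap assumption. Suppose the outcome model is convex and any weighted subpopulation of a given size may be reported. With normal errors, the minimax cost is zero for one-sided inference, at most a factor 1.2 for 95% intervals, and at most a factor 1.25 for mean squared error. For general outcome distributions it is bounded by a constant, even when outcomes may also guide enrollment and treatment assignment. The optimal rule thresholds a generalizability score, which is a least favorable change in the conditional treatment effect. When the choice is limited to $M$ subpopulations, such as trees, the largest possible cost has exact order $\sqrt{\log M}$. This bound extends to arbitrary nonconvex models if the competing procedure must be valid for averages of $O(\log M)$ members of the model.

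*Key words:* Average treatment effect; Generalizability; Limited overlap; Minimax inference; Outcome-blind design; Trimming.

## 1. Introduction

A study rarely supports conclusions about everyone to whom its findings might be applied. Some members of a target population have no close counterparts in the source study, or have counterparts in only one treatment arm. The average treatment effect (ATE) of the whole target is then estimated poorly, if it is identified at all.

A common response is to report the effect in a subpopulation. Crump et al. (2009) derived variance-minimizing trimming rules, Li et al. (2018) studied weighted populations, and Traskin and Small (2011) described the retained population by a tree. For generalization, Chen, Chen and Yu (2021) combined the participation probability and the propensity score into one generalizability score. They showed that its sublevel sets minimize an asymptotic variance bound under overlap. Following the design principle of Rubin (2008), they recommended a version of the score that uses no outcomes.

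Other methods let outcomes influence the selection. Khan and Ugander (2025) trim on estimated conditional variances, and Parikh et al. (2025) learn trees that make the generalized effect precise. Post-selection inference (Berk et al., 2013; Andrews et al., 2024) can supply valid intervals for data-dependent estimands. This leaves a basic question. If an investigator uses the outcomes as well as possible, and keeps the inference valid, how much more precise can the result be?

Existing optimality theory does not answer it. Donoho (1994), Juditsky and Nemirovski (2009) and Armstrong and Kolesár (2018) treat a fixed linear functional over a convex model. Armstrong and Kolesár (2021) and Kallus and Santacatterina (2019) also consider optimizing the target weights, but only as a function of covariates and treatments. Kadane et al. (1988) and Tao (2026) give conditions under which adaptive sampling does not help, again for a fixed estimand.

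This paper compares outcome-blind selection with all procedures that choose the estimand after seeing the data. For convex models and weighted subpopulations, we find one pair of outcome functions that is least favorable for every subpopulation at once. This pair gives the optimal precision and defines the score. For a finite list of subpopulations no such pair need exist. We then use a different argument, which averages independent draws from a least favorable prior and applies to every outcome model. To our knowledge, both comparisons are new.

Section 2 sets up the problem. Section 3 states the results, Section 4 gives examples, and Section 5 discusses their limits. All proofs are in the Supplementary Materials at the end of the paper.

## 2. Preliminaries

### 2.1 Notations and assumptions

The source sample has $n$ units with covariates $X_i$, treatments $A_i$ and outcomes $Y_i$. For the $N$ target individuals only covariates are observed. Unless stated otherwise, we condition on all covariates and treatments.

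An unknown parameter $f$ describes the outcomes. Let $\theta_j(f)$ be the conditional average treatment effect (CATE) of target individual $j$.

**Assumption 1 (Outcome model).** The map $\theta=(\theta_1,\dots,\theta_N)$ is affine on a convex subset of a vector space. The parameter lies in a known nonempty subset $\mathcal F$ of that convex set.

We work under one of two sampling assumptions.

**Assumption G (Normal outcomes).** The $Y_i\sim N\{\mu_i(f),\sigma_i^2\}$ are independent, each $\mu_i$ is affine, and the $\sigma_i>0$ are known.

**Assumption D (General outcomes).** At step $i=1,\dots,n$, an option $c$ is chosen from a finite menu $\mathcal C_i$. Given the past, $Y_i$ then has density $p_{ic}(f)$ with respect to a fixed $\sigma$-finite measure. Each $p_{ic}$ is affine in $f$.

An option specifies whom to enroll and which treatment to give. For a completed study, each menu has one element. Under unconfoundedness and exchangeability, $f$ is the pair of outcome regressions in G, and the pair of conditional outcome distributions in D.

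Linear, additive, Hölder, monotone and reproducing kernel restrictions on the regressions all give convex models. So do convex bounds on violations of unconfoundedness or exchangeability, with the bias functions included in $f$. We assume nothing about overlap.

For a weight vector $w\in\mathbb R^N$, put $\theta_w(f)=\sum_jw_j\theta_j(f)$. A set $W$ lists the estimands that may be reported. The main example, for an integer $1\le k\le N$, is
$$
W_k=\Big\{h/k:\ 0\le h_j\le1,\ \sum_jh_j=k\Big\}.
$$
It contains the uniform weights on every subset with at least $k$ members. We write $\theta_B$ for the average CATE over a subset $B$, which is the sample-level estimand of Chen, Chen and Yu (2021).

### 2.2 Impact of outcome-dependent selection

A *procedure* reports an estimand $\hat w\in W$ and an estimate $T$. Both may depend on all the data and on an independent random number. Under D, options may be chosen using earlier outcomes. A procedure is *blind* if $\hat w$ and the options do not depend on outcomes.

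A procedure has radius $r$ at level $\alpha$ if
$$
P_f\{|T-\theta_{\hat w}(f)|\le r\}\ge1-\alpha\qquad\text{for all }f\in\mathcal F .
$$
Let $R_\alpha(\mathcal F)$ be the infimum of the radii of all procedures, and $R^0_\alpha(\mathcal F)$ the infimum over blind procedures. Their ratio is the cost of blindness.

This definition is generous to outcome-dependent procedures, since coverage is not required conditionally on $\hat w$. It also covers intervals of random length. If such an interval has half-length at most $r$ with probability $1-\alpha'$, its midpoint has radius $r$ at level $\alpha+\alpha'$.

Outcomes can be very useful. Split the target into two equal halves. Suppose the CATE is zero on one half and an unknown constant in $[-1,1]$ on the other. Suppose also that the source outcomes reveal which half is which, and nothing else. With $W=W_{N/2}$, reporting the first half gives $R_\alpha=0$.

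For any blind rule, one of the halves receives weight at least $1/2$ with probability at least $1/2$. Effects $1$ and $-1$ on that half cannot be distinguished. Hence $R^0_\alpha\ge1/2$ for $\alpha<1/4$. The model in this example is not convex.

## 3. Methodology

### 3.1 Efficiency bound

We measure how well the source can distinguish $f$ from $f'$ by
$$
D(f,f')=
\begin{cases}
\big[\sum_i\{\mu_i(f)-\mu_i(f')\}^2/\sigma_i^2\big]^{1/2}&\text{under G},\\[4pt]
\sum_i\max_{c\in\mathcal C_i}H^2\{p_{ic}(f),p_{ic}(f')\}&\text{under D},
\end{cases}
$$
where $H^2(p,p')=1-\int\sqrt{pp'}$. Define
$$
\omega(\delta)=\sup\Big\{\min_{w\in W}\{\theta_w(f)-\theta_w(f')\}:\ f,f'\in\mathcal F,\ D(f,f')\le\delta\Big\}.\tag{3.1}
$$
Thus $\omega$ is the largest shift that a barely detectable change of $f$ can produce in *all* permitted estimands together.

In this subsection and the next, $\mathcal F$ is convex, $W$ is nonempty, compact and convex, and $\omega$ is finite. If $\omega$ is infinite, the same lower bounds show that no procedure has finite worst-case precision. Let $z_\beta$ denote the standard normal $\beta$-quantile.

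**Theorem 1.** *Suppose Assumption G holds. In (a) and (d), let $0<\alpha<\beta<1$ and $\delta=z_{1-\alpha}+z_\beta$. Call a pair $(\hat w,L)$ valid if $P_f\{L\le\theta_{\hat w}(f)\}\ge1-\alpha$ for all $f\in\mathcal F$.*

*(a) Over all valid pairs, the smallest $e$ such that*
$$
P_f\{\theta_{\hat w}(f)-L\le e\}\ge\beta\tag{3.2}
$$
*for all $f\in\mathcal F$ is exactly $\omega(\delta)$. It is attained by a fixed $w$ and a bound $L$ that is affine in the outcomes.*

*(b) For $0<\alpha<1/2$,*
$$
\tfrac12\omega(2z_{1-\alpha})\le R_\alpha(\mathcal F)\le R^0_\alpha(\mathcal F)\le\tfrac12\omega(2z_{1-\alpha/2}).
$$
*In particular, $R^0_{0.05}(\mathcal F)\le1.2\,R_{0.05}(\mathcal F)$.*

*(c) Let $S=\sup_{t>0}\omega(t)^2/(4+t^2)$. Some fixed $w$ and affine estimator have mean squared error at most $S$ throughout $\mathcal F$. Every procedure satisfies $\sup_fE_f\{T-\theta_{\hat w}(f)\}^2\ge0.8S$.*

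*(d) Suppose $\mathcal F=-\mathcal F$ and $0<\eta\le1$. If a valid pair satisfies (3.2) at even one $f\in(1-\eta)\mathcal F$, then $e\ge(\eta/2)\,\omega(2\delta/\eta)\ge(\eta/2)\,\omega(\delta)$.*

When $W$ has one element, these statements reduce to results of Donoho (1994) and Armstrong and Kolesár (2018). The theorem shows that the freedom to choose the estimand from the outcomes leaves their efficiency bounds intact.

Part (d) goes beyond the worst case. At any outcome function within half of an assumed smoothness bound, outcome-dependent selection gains at most a factor of four over the blind guarantee. If $\omega$ is proportional to $\delta$, it gains nothing.

The next result needs neither normality nor known variances. It covers binary outcomes and adaptive enrichment trials with at most $n$ patients.

**Theorem 2.** *Suppose Assumption D holds and $0<\alpha<1/2$. Put $\delta_0=1-2\sqrt{\alpha(1-\alpha)}$ and $\delta_1=\log(2/\alpha)$. Then*
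$$
\tfrac12\omega(\delta_0)\le R_\alpha(\mathcal F)\le R^0_\alpha(\mathcal F)\le\tfrac12\omega(\delta_1)\le\frac{\delta_1}{\delta_0}R_\alpha(\mathcal F).
$$
*The upper bound is approached by plans with a fixed $w$, independently randomized options, and an estimator that is additive over source units.*

At the 95% level, $\delta_1/\delta_0<6.6$. The factor does not depend on the model, the sample sizes, the number of covariates or the overlap.

### 3.2 Generalizability score and subset selection

Take $W=W_k$. The minimum in (3.1) is then the average of the $k$ smallest entries of $\theta(f)-\theta(f')$. Suppose the supremum is attained at $(f,f')$, and define the *generalizability score*
$$
s_j=\theta_j(f)-\theta_j(f').
$$
It does not depend on the observed outcomes. A large score marks a person whose effect can change greatly while the source data look nearly the same.

**Theorem 3.** *Let $w=h/k$ be the blind weights constructed for Theorem 1(a), Theorem 1(b) or Theorem 2. Compute $s$ at the argument of $\omega$ in the corresponding upper bound, and let $\gamma$ be its $k$th smallest entry.*

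*(a) We have $h_j=1$ when $s_j<\gamma$, and $h_j=0$ when $s_j>\gamma$.*

*(b) There is a random subset $B$ of exactly $k$ individuals, independent of the outcomes, such that $\{j:s_j<\gamma\}\subset B\subset\{j:s_j\le\gamma\}$. For every $f$ it satisfies*
$$
E\,\theta_B(f)=\theta_w(f),\qquad \operatorname{Var}\theta_B(f)\le\{\max_j\theta_j(f)-\min_j\theta_j(f)\}^2/k .
$$

The rule therefore keeps the $k$ people with the lowest scores and breaks ties at random, with probabilities $h_j$. For bounded effects, replacing the weights by an ordinary subset adds at most $O(1/k)$ to the mean squared error.

### 3.3 Restricted families and arbitrary outcome models

Now let $W$ be any set of $M$ estimands, such as the subpopulations described by small trees. For convex $\mathcal F$, Theorems 1 and 2 apply to the convex hull of $W$. So a fixed mixture of trees is nearly as precise as any tree chosen from the outcomes. It remains to treat the case in which a single member of $W$ must be reported.

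For an arbitrary model, write
$$
\mathcal F^{(m)}=\{(f_1+\dots+f_m)/m:\ f_1,\dots,f_m\in\mathcal F\}.
$$
This equals $\mathcal F$ when $\mathcal F$ is convex.

We also use a *diluted* study with a fraction $1/m$ of the information. Under G, all variances are multiplied by $m$. Under D, each outcome is retained independently with probability $1/m$. Let $R^{0,m}_\alpha(\mathcal F)$ be the optimal radius in the diluted study when $\hat w$ is drawn independently of its data.

**Theorem 4.** *Suppose Assumption G holds, or Assumption D holds with one option in each menu. Let $\mathcal F$ be arbitrary, $|W|=M$ and $0<\alpha<1$. For every integer $m\ge8\alpha^{-1}\max\{16,\log(4M)\}$,*
$$
R^0_\alpha(\mathcal F)\le R^{0,m}_\alpha(\mathcal F)\le23\sqrt{m/\alpha}\;R_{1/2}(\mathcal F^{(m)}).\tag{3.3}
$$
*In particular, for convex $\mathcal F$ and $\alpha\le1/2$,*
$$
R^0_\alpha(\mathcal F)\le C\alpha^{-1}\sqrt{\log(4M)}\;R_\alpha(\mathcal F),
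$$
*where $C$ is a universal constant.*

The blind procedure in (3.3) uses only a fraction $1/m$ of the information. If its radius scales at the root-$n$ rate over this range, meaning $R^{0,m}_\alpha\ge c\sqrt m\,R^0_\alpha$, the factor $\sqrt m$ cancels. The cost of blindness in a convex model is then bounded independently of $M$.

The blind choice in Theorem 4 may be randomized. This is a natural comparison, since an outcome-dependent rule can use the noise in the outcomes to randomize.

Both the factor $\sqrt{\log M}$ and the number of averaged members have the correct order.

**Theorem 5.** *Fix $0<\alpha<1/4$ and an integer $q\ge1$. Under either sampling assumption there are a model $\mathcal F$, with all CATEs in $[-1,1]$, and a family of at most $8^q$ subpopulations such that*
$$
R^0_\alpha(\operatorname{conv}\mathcal F)\ge R^0_\alpha(\mathcal F)\ge1,\qquad
R_\alpha(\operatorname{conv}\mathcal F)\le2\sqrt{\log(4/\alpha)/q},\qquad
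R_\alpha(\mathcal F^{(q)})=0 .
$$

For standard smoothness models the dependence on $M$ disappears. The *type 2 constant* of a norm is the least $C\ge1$ such that $E\|\sum_lg_lx_l\|^2\le C^2\sum_l\|x_l\|^2$ for all finite collections of vectors $x_l$. Here the $g_l$ are independent standard normal variables.

**Theorem 6.** *Suppose Assumption G holds, $\mu$ and $\theta$ are linear, and $\mathcal F$ is the unit ball of a finite-dimensional norm with type 2 constant $C_{\mathcal F}$. For every finite $W$ and $0<\alpha<1$,*
$$
R^0_\alpha(\mathcal F)\le5\,C_{\mathcal F}\,\alpha^{-1/2}R_{1/2}(\mathcal F).
$$

Only function values at the observed covariates matter, so finite dimensionality is no restriction for the following classes. For a ball in a reproducing kernel Hilbert space, $C_{\mathcal F}=1$. A bounded Lipschitz class is defined by $K=O\{(n+N)^2\}$ two-sided linear constraints. The Gaussian maximal inequality gives $C_{\mathcal F}^2\le4\log(\sqrt2K)$ in that case.

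## 4. Examples

### 4.1 Unrestricted outcomes in finitely many strata

Assume G. Stratum $x$ contains $N_x$ target individuals and $n_x$ source units, of whom a fraction $\pi_x\in(0,1)$ are treated. The two arm variances are $\sigma^2_{x1}$ and $\sigma^2_{x0}$, and the means are unrestricted. For an individual $j$ in stratum $x$, put
$$
\kappa_j=\frac{N_x}{n_x}\Big(\frac{\sigma^2_{x1}}{\pi_x}+\frac{\sigma^2_{x0}}{1-\pi_x}\Big).
$$
This is the score of Chen, Chen and Yu (2021), with sample proportions in place of probabilities.

The least value of $D^2$ that produces a stratum-constant CATE change $s$ is $\sum_js_j^2/\kappa_j$. Choose $\lambda>0$ so that the numbers $h_j=\min(1,\lambda/\kappa_j)$ sum to $k$. Then
$$
\omega(\delta)=\frac\delta k\Big(\sum_j\kappa_jh_j^2\Big)^{1/2},\qquad s_j\propto\min(\kappa_j,\lambda).\tag{4.1}
$$
Indeed, Cauchy–Schwarz applied to $\sum_jh_js_j$ gives the upper bound on $\omega$. Equality holds for $s_j\propto\kappa_jh_j$. For this $s$, the weights $h/k$ minimize $w\cdot s$ over $W_k$, because $h_j=1$ wherever $\kappa_j<\lambda$.

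Thus the earlier score, capped at $\lambda$, is the least favorable CATE change. Taking $h$ to be the indicator of a union of strata gives the variance $\sum_{j\in B}\kappa_j/k^2$, the sample form of their bound. The same Cauchy–Schwarz step shows that this is never smaller than the variance in (4.1).

### 4.2 Models without overlap

For any vector $s$,
$$
\min_{w\in W_k}w\cdot s=\max_t\Big\{t-k^{-1}\sum_j(t-s_j)_+\Big\}.
$$
Under G, (3.1) is therefore a second-order cone program for linear, Lipschitz, monotone and reproducing kernel models. No propensity score or participation probability has to be estimated.

Trees with at most $J$ leaves on $d$ covariates define at most $(8dN)^J$ subsets of the target. In any convex model, choosing such a tree from the outcomes shortens the minimax interval by a factor of at most $C_\alpha\sqrt{J\log(8dN)}$.

Finally, consider sparse linear effects, where the effect modifiers are unknown. This model is a nonconvex cone. For any cone under G with linear $\mu$ and $\theta$, rescaling gives $R^{0,m}_\alpha=\sqrt m\,R^0_\alpha$. Hence
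$$
R^0_\alpha(\mathcal F)\le23\alpha^{-1/2}R_{1/2}(\mathcal F^{(m)}).
$$
A blind rule therefore matches, within a constant factor, every outcome-dependent rule that is valid at $m=O(\log M)$ times the sparsity level.

## 5. Discussion

In convex models, the choice among weighted subpopulations can be made before outcomes are seen at little or no minimax cost. Large gains require a nonconvex model or a nonconvex family of estimands. Theorems 4–6 quantify these gains for finite families.

Our guarantees are minimax, apart from Theorem 1(d). Outcomes can still help at particular distributions, for example by revealing unknown variances as in Khan and Ugander (2025). The model and the size $k$ must be specified in advance, and the score may depend on $k$. Theorem 4 is an existence result with large constants, so it describes orders of magnitude.

We have conditioned on covariates and treatments. Assumption D also covers a known sampling law for $(X_i,A_i)$, by treating $(X_i,A_i,Y_i)$ as the observation. We do not cover procedures whose validity rests on a restricted but unknown propensity model.

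## 6. Supplementary Materials

### S.1 A common least favorable pair

We repeatedly use the minimax theorem of Fan (1953). Let $\mathcal X$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be convex. If a real function $\Psi(x,y)$ is convex and lower semicontinuous in $x$ and concave in $y$, then $\min_x\sup_y\Psi=\sup_y\min_x\Psi$.

In S.1–S.4, $\mathcal F$ is convex and $W$ is compact and convex. Write $\Delta_w=\theta_w(f)-\theta_w(f')$.

The function $D$ is convex in $(f,f')$, and $\min_w\Delta_w$ is concave. Hence $\omega$ is nonnegative, nondecreasing and concave. It is therefore continuous on $(0,\infty)$, and $\omega(\delta)/\delta$ is nonincreasing. At each $\delta>0$ it has a supporting line:
$$
\omega(t)\le2b+\lambda t\quad(t\ge0),\qquad\omega(\delta)=2b+\lambda\delta,\qquad b,\lambda\ge0.\tag{S.1}
$$

We can write $D=\max_{u\in U}D_u$ with $U$ compact and convex. Under G, $U$ is the Euclidean unit ball and
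$$
D_u=\sum_iu_i\{\mu_i(f)-\mu_i(f')\}/\sigma_i .
$$
Under D, $u$ consists of one probability vector on each menu, and
$$
D_u=\sum_{i,c}u_{ic}H^2\{p_{ic}(f),p_{ic}(f')\}.
$$
In both cases $D_u$ is affine in $u$ and convex in $(f,f')$.

**Lemma 1.** *If $\lambda\ge0$ and $\omega(t)\le2b+\lambda t$ for all $t\ge0$, there are $w\in W$ and $u\in U$ such that*
$$
\Delta_w-\lambda D_u(f,f')\le2b\qquad\text{for all }f,f'\in\mathcal F.\tag{S.2}
$$

*Proof.* For each pair $(f,f')$,
$$
\min_{w,u}(\Delta_w-\lambda D_u)=\min_w\Delta_w-\lambda D\le\omega(D)-\lambda D\le2b .
$$
The function $\Delta_w-\lambda D_u$ is affine in $(w,u)$ and concave in $(f,f')$. Apply the minimax theorem with $\mathcal X=W\times U$. ∎

### S.2 Proof of Theorem 1

*The blind estimator.* Given (S.2), put $a_i=\lambda u_i/\sigma_i$. The values of $\theta_w(f)-a\cdot\mu(f)$ over $\mathcal F$ lie in an interval of length at most $2b$. Let $a_0$ be its midpoint and set $T=a_0+a\cdot Y$. Then $T$ has absolute bias at most $b$ for $\theta_w$, and standard deviation $\sigma_T\le\lambda$.

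*A two-point bound.* Let $(\hat w,L)$ be valid. Suppose (3.2) holds at $f$, and let $f'\in\mathcal F$ satisfy $D(f,f')<\delta$. We claim that
$$
e\ge\min_{w\in W}\Delta_w.\tag{S.3}
$$
Suppose not. The event in (3.2) then implies the event $\mathcal E=\{L>\theta_{\hat w}(f')\}$, whatever the value of $\hat w$. Hence $P_f(\mathcal E)\ge\beta$, while validity gives $P_{f'}(\mathcal E)\le\alpha$. With $\Phi$ the standard normal distribution function, the Neyman–Pearson lemma gives
$$
P_f(\mathcal E)\le\Phi\{D(f,f')-z_{1-\alpha}\}<\beta,
$$
a contradiction.

*(a)* Inequality (S.3) gives $e\ge\omega(\delta')$ for all $\delta'<\delta$. By continuity, $e\ge\omega(\delta)$.

For attainment, use the line (S.1) and put $L=T-b-z_{1-\alpha}\sigma_T$. This bound is valid. With probability at least $\beta$,
$$
\theta_w-L\le2b+\sigma_T(z_{1-\alpha}+z_\beta)\le2b+\lambda\delta=\omega(\delta).
$$

*(b)* A procedure of radius $r$ gives a valid bound $L=T-r$ that satisfies (3.2) with $e=2r$ and $\beta=1-\alpha$. The lower bound follows from (a).

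For the upper bound, use (S.1) at $\delta=2z_{1-\alpha/2}$. The blind estimator has radius $b+z_{1-\alpha/2}\lambda=\omega(\delta)/2$. Since $\omega(t)/t$ is nonincreasing, the two bounds differ by a factor of at most $z_{1-\alpha/2}/z_{1-\alpha}$. This is below 1.2 at $\alpha=0.05$.

*(c)* The concave function $\omega(t)$ lies below the convex function $\{S(4+t^2)\}^{1/2}$. By separation in the plane, some line $2b+\lambda t$ lies between them for $t\ge0$. Since $\omega\ge0$, we have $b,\lambda\ge0$. The blind estimator for this line has mean squared error at most
$$
b^2+\lambda^2=\sup_{t\ge0}\frac{(2b+\lambda t)^2}{4+t^2}\le S .
$$

For the lower bound, fix $\delta>0$ and a pair with $D(f,f')\le\delta$ and $\Delta=\min_w\Delta_w>0$. For $|t|\le1$, let $f_t=(f+f')/2+t(f-f')/2$. Given any procedure, define
$$
\hat t=2\{T-\theta_{\hat w}(f_0)\}/\Delta_{\hat w}.
$$
Then $|T-\theta_{\hat w}(f_t)|\ge(\Delta/2)|\hat t-t|$.

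Along this segment, the data can be simulated from one $N(t\delta/2,1)$ observation. The minimax mean squared error for a unit-variance normal mean in $[-\tau,\tau]$ is at least $0.8\tau^2/(1+\tau^2)$ (Donoho, Liu and MacGibbon, 1990). Taking $\tau=\delta/2$, the worst-case risk of the procedure is at least $0.8\Delta^2/(4+\delta^2)$. Now take the supremum over pairs and over $\delta$.

*(d)* For $g,g'\in\mathcal F$, symmetry and convexity show that $f'=f-\eta(g-g')/2$ belongs to $\mathcal F$. Moreover,
$$
D(f,f')=(\eta/2)D(g,g'),\qquad\theta(f)-\theta(f')=(\eta/2)\{\theta(g)-\theta(g')\}.
$$
Apply (S.3) to all $g,g'$ with $D(g,g')<2\delta/\eta$, and use the continuity of $\omega$. ∎

### S.3 Proof of Theorem 2

*Lower bound.* Suppose a procedure has radius $r<\omega(\delta_0)/2$. By continuity there is a pair with $D(f,f')<\delta_0$ and $\min_w\Delta_w>2r$. The events $\{|T-\theta_{\hat w}(f)|\le r\}$ and $\{|T-\theta_{\hat w}(f')|\le r\}$ are then disjoint. So the laws of the full record, including the random number, have total variation distance at least $1-2\alpha$.

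Consider the Hellinger affinity $1-H^2$ of these laws. Whichever option is chosen, integrating out the last outcome multiplies the integrand by at least $1-\max_cH^2\{p_{nc}(f),p_{nc}(f')\}$. By induction, the affinity is at least
$$
\prod_i\Big[1-\max_cH^2\{p_{ic}(f),p_{ic}(f')\}\Big]\ge1-D(f,f')>2\sqrt{\alpha(1-\alpha)} .
$$
Total variation distance is at most $(1-\text{affinity}^2)^{1/2}$. It is therefore less than $1-2\alpha$, a contradiction.

*Upper bound.* We adapt the exponential-moment construction of Juditsky and Nemirovski (2009). Take the line (S.1) at $\delta_1$, and take $(w,u)$ from Lemma 1. Fix $\tau>\lambda/2$, and choose $\Lambda>0$ with $2\tau(1-e^{-\Lambda})\ge\lambda$. For functions $\phi_{ic}$ bounded in absolute value by $\Lambda$, set
$$
G_+(f)=\theta_w(f)+\tau\sum_{i,c}u_{ic}\int(e^{-\phi_{ic}}-1)p_{ic}(f),
$$
$$
G_-(f')=-\theta_w(f')+\tau\sum_{i,c}u_{ic}\int(e^{\phi_{ic}}-1)p_{ic}(f').
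$$

For two densities $p,p'$, let $\phi$ be $\frac12\log(p/p')$ clipped to $[-\Lambda,\Lambda]$. Then
$$
(e^{-\phi}-1)p+(e^\phi-1)p'\le-(1-e^{-\Lambda})(\sqrt p-\sqrt{p'})^2.\tag{S.4}
$$
Where no clipping occurs, the left side equals $-(\sqrt p-\sqrt{p'})^2$. Where $p>e^{2\Lambda}p'$, it equals $-(1-e^{-\Lambda})(p-e^\Lambda p')$, and
$$
p-e^\Lambda p'\ge p-\sqrt{pp'}\ge(\sqrt p-\sqrt{p'})^2 .
$$
The remaining case is symmetric.

By (S.4) and (S.2), every pair satisfies $\min_\phi\{G_+(f)+G_-(f')\}\le\Delta_w-\lambda D_u\le2b$. The sum is affine in $(f,f')$. It is convex and weak-star lower semicontinuous in $\phi$, which ranges over a weak-star compact set. The minimax theorem thus gives one $\phi$ with $\sup G_++\sup G_-\le2b$. Choose $a_0$ so that $G_+\le b+a_0$ and $G_-\le b-a_0$ on $\mathcal F$.

Draw the options $c_i$ independently with probabilities $u_{ic}$, and put $T=a_0+\tau\sum_i\phi_{ic_i}(Y_i)$. Independence and the inequality $x\le e^{x-1}$ give
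$$
E_f\,e^{(\theta_w-T)/\tau}\le e^{\{G_+(f)-a_0\}/\tau}\le e^{b/\tau}.
$$
Likewise $E_f\,e^{(T-\theta_w)/\tau}\le e^{b/\tau}$. By Markov's inequality, $T$ has radius $b+\tau\log(2/\alpha)$. Letting $\tau\downarrow\lambda/2$ gives $R^0_\alpha\le\omega(\delta_1)/2$.

The last inequality of the theorem holds because $\omega(t)/t$ is nonincreasing. ∎

### S.4 Proof of Theorem 3

*(a)* Evaluate (S.2) at the pair that attains $\omega(\delta)$. This gives
$$
w\cdot s\le2b+\lambda\delta=\omega(\delta)=\min_{w'\in W_k}w'\cdot s .
$$
So $w$ minimizes $w'\cdot s$ over $W_k$. Every minimizer gives full weight to the entries below $\gamma$ and no weight to those above it.

*(b)* We use pivotal sampling (Deville and Tillé, 1998). While $h$ has two fractional entries, move them by a mean-zero random amount in the direction $(1,-1)$, so that one of them reaches 0 or 1. The sum remains $k$, so the process ends at the indicator of a set $B$ of size $k$. Entries that were initially 0 or 1 never move.

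Each entry is a martingale. Each product of two distinct entries is concave along every move, and so is a supermartingale. Hence the inclusion indicators have means $h_j$ and nonpositive covariances.

Since $|B|$ is fixed, we may shift the $\theta_j$ so that their minimum is zero. Then
$$
\operatorname{Var}\theta_B\le k^{-2}\sum_jh_j\theta_j^2\le\max_j\theta_j^2/k.\qquad∎
$$

### S.5 Proof of Theorem 4

The diluted study can be simulated from the full study, which gives the first inequality in (3.3). For the second, fix $0<r<R^{0,m}_\alpha(\mathcal F)$.

*Step 1: one prior that is difficult for every estimand.* We claim that there is a finitely supported prior $\Pi$ on $\mathcal F$ such that, in the diluted study,
$$
P_\Pi\{|T-\theta_w(f)|>r\}>\alpha\qquad\text{for every }w\in W\text{ and every estimator }T.\tag{S.5}
$$
Choose $\epsilon>0$ with $r+\epsilon<R^{0,m}_\alpha(\mathcal F)$. Describe a blind procedure by a probability vector $\xi$ on $W$ and nonnegative functions $\phi_{w,t}$ of the data, for $t\in\epsilon\mathbb Z$, with $\sum_t\phi_{w,t}\le\xi_w$. It selects $w$ with probability $\xi_w$ and then reports $t$ with probability $\phi_{w,t}/\xi_w$. Any remaining probability is assigned arbitrarily.

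These descriptions form a compact convex set in the product of weak-star topologies. The success probability at $f$ and radius $r+\epsilon$ is at least
$$
\sum_w\ \sum_{t:\,|t-\theta_w(f)|\le r+\epsilon}E_f\,\phi_{w,t}.
$$
This is a finite sum, so it is continuous and affine in the description. No description makes it at least $1-\alpha$ for all $f$. By the minimax theorem, there is a finitely supported $\Pi$ under which its average is below $1-\alpha$ for every description. Rounding any estimator to the grid gives (S.5).

*Step 2: one full study from $m$ diluted studies.* Draw $f_1,\dots,f_m$ independently from $\Pi$. Their average $\bar f$ lies in $\mathcal F^{(m)}$.

Under G, let $Z_l$ be a diluted sample from $f_l$, independently over $l$. Then $Y=m^{-1}\sum_lZ_l$ is a full sample from $\bar f$.

Under D, place each source unit independently and uniformly in one of $m$ groups $I_1,\dots,I_m$. Generate the outcomes in $I_l$ from $f_l$, and let $Z_l=(I_l,(Y_i)_{i\in I_l})$. Each $Z_l$ is a diluted sample. Given $f_1,\dots,f_m$, the $Y_i$ are independent with densities $m^{-1}\sum_lp_i(f_l)=p_i(\bar f)$.

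In both cases, a full sample from $\bar f$ is a function of $Z=(Z_1,\dots,Z_m)$. Given $Z$, the $f_l$ are independent, and $f_l$ has law $\Pi(\cdot\mid Z_l)$.

We may therefore generate them in another way. Given $Z$, draw $g_l^+$ and $g_l^-$ independently from $\Pi(\cdot\mid Z_l)$, independently over $l$. Draw independent fair signs $\varepsilon_l$ and set $f_l=g_l^{\varepsilon_l}$. With $v_l=\theta(g_l^+)-\theta(g_l^-)$,
$$
\theta_w(\bar f)=\frac1{2m}\sum_l\{\theta_w(g_l^+)+\theta_w(g_l^-)\}+\frac1{2m}\sum_l\varepsilon_l\,w\cdot v_l.\tag{S.6}
$$

*Step 3: all estimands remain uncertain.* Let $K_w$ be the number of $l$ with $|w\cdot v_l|>r$. The pair $(g_l^+,Z_l)$ is a draw from the diluted study under $\Pi$, and $\theta_w(g_l^-)$ is a randomized estimator based on $Z_l$. We show that
$$
E\,2^{-K_w}\le(1-\alpha/2)^m.\tag{S.7}
$$
Under G, this follows from (S.5) and independence over $l$.

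Under D, let $e_w(I)$ be the infimum of $P_\Pi(|T-\theta_w|>r)$ over estimators based on $(Y_i)_{i\in I}$. It is nonincreasing in $I$, and (S.5) gives $E\,e_w(I_l)\ge\alpha$. Given the groups, the events $\{|w\cdot v_l|>r\}$ are independent and have probabilities at least $e_w(I_l)$. Hence
$$
E\,2^{-K_w}\le E\prod_l\{1-e_w(I_l)/2\}.
$$
The group membership indicators are negatively associated. For nonnegative nondecreasing functions of disjoint sets of such variables, the mean of the product is at most the product of the means (Joag-Dev and Proschan, 1983). This proves (S.7).

Markov's inequality now gives
$$
P(K_w<\alpha m/2)\le2^{\alpha m/2}e^{-\alpha m/2}\le e^{-\alpha m/8}\le\frac1{4M}.
$$
So with probability at least $3/4$, $K_w\ge\alpha m/2$ for *all* $w\in W$.

*Step 4: anti-concentration.* Consider any procedure with radius $r'$ at level $1/2$ over $\mathcal F^{(m)}$. Condition on $Z$, on all $g_l^\pm$, and on its random number. This fixes $\hat w$ and $T$, while the signs remain independent and fair.

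We use the Littlewood–Offord inequality of Erdős (1945). If $K$ real numbers exceed $a>0$ in absolute value, their sum with independent fair signs falls in any closed interval of length $2a$ with probability at most $\binom K{\lfloor K/2\rfloor}2^{-K}\le K^{-1/2}$.

Apply it to (S.6) with $w=\hat w$ and $a=r/(2m)$, conditioning also on the signs of the smaller terms. The interval $[T-r',T+r']$ is covered by at most $1+2r'm/r$ intervals of length $r/m$. Therefore
$$
\frac12\le P\{|T-\theta_{\hat w}(\bar f)|\le r'\}\le\frac14+\Big(1+\frac{2r'm}r\Big)\sqrt{\frac2{\alpha m}} .
$$
Since $\alpha m\ge128$, the square root is at most $1/8$. Rearranging gives $r\le16\sqrt2\,\sqrt{m/\alpha}\;r'$, which proves (3.3).

For convex $\mathcal F$, take the smallest permitted $m$. Then use $\mathcal F^{(m)}=\mathcal F$ and $R_{1/2}\le R_\alpha$. ∎

### S.6 Proof of Theorem 5

Let $e_1,\dots,e_{2q}$ be the coordinate vectors of $\mathbb R^{2q}$. Write $f=(p,x)$ and take $\mathcal F=\{(e_l,\pm e_l):1\le l\le2q\}$. In its convex hull, $p$ is a probability vector and $|x_l|\le p_l$.

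The source has $2q$ control strata with mean outcomes $p_l$. Outcomes are normal under G and Bernoulli under D, and their law does not involve $x$. Take the strata large enough that, for every $p$, the sample means satisfy
$$
\max_l|\hat p_l-p_l|<1/(2q)\tag{S.8}
$$
with probability at least $1-\alpha/2$.

The target has one group for each $u\in\{-1,0,1\}^{2q}$ with exactly $q$ nonzero entries. The CATE in that group is $u\cdot x\in[-1,1]$. The permitted subpopulations are these groups, and there are $\binom{2q}q2^q\le8^q$ of them.

For any blind rule, some coordinate $l$ has $P(u_l\ne0)\ge1/2$. The parameters $(e_l,e_l)$ and $(e_l,-e_l)$ give the same data law, and their estimands differ by 2 when $u_l\ne0$. For any $r<1$, the two failure probabilities thus average at least $1/4$. Hence $R^0_\alpha(\operatorname{conv}\mathcal F)\ge R^0_\alpha(\mathcal F)\ge1$.

Now let $J$ contain the $q$ indices with the smallest $\hat p_l$. Choose $u$ with support $J$ and independent fair signs, and report $T=0$. On the event (S.8), each $l\in J$ satisfies
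$$
p_l<\min_{l'\in J^c\cup\{l\}}p_{l'}+1/q,\tag{S.9}
$$
where the minimum is over $q+1$ indices.

For a parameter in $\operatorname{conv}\mathcal F$, this minimum is at most $1/q$. Therefore $\sum_{l\in J}x_l^2\le(2/q)\sum_lp_l=2/q$. Hoeffding's inequality bounds the conditional probability of $|u\cdot x|>t$ by $2e^{-qt^2/4}$. This equals $\alpha/2$ at $t=2\sqrt{\log(4/\alpha)/q}$, which proves the bound for $\operatorname{conv}\mathcal F$.

For a parameter in $\mathcal F^{(q)}$, the entries of $p$ are multiples of $1/q$, and at most $q$ of them are nonzero. The minimum in (S.9) is then zero. So $p_l=x_l=0$ for all $l\in J$, and the estimate is exact on the event (S.8). ∎

### S.7 Proof of Theorem 6

We use a Gaussian prior, in the manner of Juditsky and Nemirovski (2018). Let $\mathcal S$ be the convex hull of $\{ff^\top:f\in\mathcal F\}$, which is compact.

Let $Q(w,a,\Sigma)$ be the mean squared error of $a\cdot Y$ for $\theta_w(f)$ when $E\,ff^\top=\Sigma$. It is a nonnegative linear function of $\Sigma$ plus $\sum_ia_i^2\sigma_i^2$. Put
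$$
v=\max_{\Sigma\in\mathcal S}\ \min_{w\in W}\ \min_aQ(w,a,\Sigma).
$$
Apply the minimax theorem to $\mathcal S$ and the finitely supported distributions of $(w,a)$. For each $\epsilon>0$, it gives a randomized blind procedure with mean squared error at most $v+\epsilon$ throughout $\mathcal F$. By Markov's inequality, $R^0_\alpha\le\sqrt{v/\alpha}$. We may assume $v>0$.

Write a maximizing matrix as $\Sigma=\sum_l\xi_lf_lf_l^\top$, with $f_l\in\mathcal F$ and $\xi$ a probability vector. Consider the prior
$$
f=(2C_{\mathcal F})^{-1}\sum_l\sqrt{\xi_l}\,g_lf_l,
$$
where the $g_l$ are independent standard normal variables. The type 2 inequality gives $E\|f\|^2\le1/4$, so $P(f\in\mathcal F)\ge3/4$.

For every $w$ and every value of $Y$, the posterior of $\theta_w(f)$ is normal with variance
$$
\min_aQ\{w,a,\Sigma/(4C_{\mathcal F}^2)\}\ge v/(4C_{\mathcal F}^2).
$$
A procedure with radius $r$ at level $1/2$ succeeds under this prior with probability at least $3/8$. Bounding the posterior density at the selected $\hat w$ shows that this probability is at most $4rC_{\mathcal F}/\sqrt{2\pi v}$. Hence $\sqrt v\le5C_{\mathcal F}\,r$. ∎

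## References

Andrews, I., Kitagawa, T. and McCloskey, A. (2024). Inference on winners. *Quarterly Journal of Economics* 139.

Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86.

Armstrong, T. B. and Kolesár, M. (2021). Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. *Econometrica* 89.

Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid post-selection inference. *Annals of Statistics* 41.

Chen, R., Chen, G. and Yu, M. (2021). A generalizability score for aggregate causal effect. arXiv:2106.14243.

Crump, R. K., Hotz, V. J., Imbens, G. W. and Mitnik, O. A. (2009). Dealing with limited overlap in estimation of average treatment effects. *Biometrika* 96.

Deville, J.-C. and Tillé, Y. (1998). Unequal probability sampling without replacement through a splitting method. *Biometrika* 85.

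Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Annals of Statistics* 18.

Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bulletin of the American Mathematical Society* 51.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. *Annals of Statistics* 11.

Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. *Annals of Statistics* 37.

Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. *Annals of Statistics* 46.

Kadane, J. B., Wasilkowski, G. W. and Woźniakowski, H. (1988). On adaption with noisy information. *Journal of Complexity* 4.

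Kallus, N. and Santacatterina, M. (2019). Optimal estimation of generalized average treatment effects using kernel optimal matching. arXiv:1908.04748.

Khan, S. and Ugander, J. (2025). Doubly robust and heteroscedasticity-aware sample trimming for causal inference. *Biometrika* 112.

Li, F., Morgan, K. L. and Zaslavsky, A. M. (2018). Balancing covariates via propensity score weighting. *Journal of the American Statistical Association* 113.

Parikh, H., Ross, R., Stuart, E. and Rudolph, K. (2025). Who are we missing? A principled approach to characterizing the underrepresented population. *Journal of the American Statistical Association* 120.

Rubin, D. B. (2008). For objective causal inference, design trumps analysis. *Annals of Applied Statistics* 2.

Tao, S. (2026). The minimax value of outcome feedback in budget-constrained adaptive sampling. arXiv:2611.28252.

Traskin, M. and Small, D. S. (2011). Defining the study population for an observational study to ensure sufficient overlap: a tree approach. *Statistics in Biosciences* 3.
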